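# The Morse–Novikov number of a hyperbolic 3-manifold is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the following problem: given a hyperbolic 3-manifold $M$ and a class $\xi\in H^1(M)$, find the least number of zeros of a closed Morse 1-form in $\xi$. In particular, the Morse–Novikov number of a hyperbolic knot or link is computable. The answer is constant on the cones of a finite, computable, rational decomposition of $H^1(M;\mathbb R)$, which extends Thurston's description of the fibered classes. The main step shows that if some form in $\xi$ has $k$ zeros, then a form with at most $k$ zeros can be built on a *small template*: a branched surface whose size is bounded in terms of $k$ and the number of tetrahedra of $M$, independently of $\xi$.

## 1 Introduction

**The minimization problem.** Let $M$ be a compact, connected, orientable 3-manifold. We call $M$ *hyperbolic* if its interior has a complete hyperbolic metric of finite volume, so that $\partial M$ is a possibly empty union of tori.

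A class $\xi\in H^1(M;\mathbb R)$ is *admissible* if it is nonzero and restricts to a nonzero class on each boundary torus. A *Morse form* is a closed 1-form with nondegenerate zeros whose restriction to $\partial M$ has no zeros. The *Morse–Novikov number* $\mathrm{MN}(\xi)$ is the least number of zeros of a Morse form in $\xi$.

The problem of determining this number goes back to Novikov [Nov81]. For integral $\xi$, it asks for the least number of critical points of a map $M\to S^1$ in a given homotopy class, and so it measures how far $\xi$ is from being fibered. If $M$ is the exterior of an oriented link and $\xi$ is $1$ on every meridian, we get the Morse–Novikov number of the link [PRW02], which is twice Goda's handle number [God93].

**Computability and polyhedrality.** By a *cone* we mean a set defined by finitely many homogeneous linear equations and strict inequalities with rational coefficients.

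**Theorem 1.1.** *There is an algorithm that, given a triangulated hyperbolic 3-manifold, computes a partition of its admissible classes into finitely many cones on which $\mathrm{MN}$ is constant, together with the value on each cone.*

**Corollary 1.2.** *The Morse–Novikov number of a hyperbolic knot or link is computable.*

The obstacle is that we have no a priori bound on the genus of the level surfaces of an optimal map. One cannot simply restrict to surfaces of least genus: Baker and Manjarrez-Gutiérrez [BM24] constructed knots for which no minimal genus Seifert surface is optimal.

**The running time.** All our bounds are computable, but we make no attempt to estimate them.

**Related work.** In high dimensions the problem has algebraic solutions under suitable hypotheses; see [Far04]. In dimension three, Thurston [Thu86] proved that the classes with $\mathrm{MN}=0$ form a finite union of cones, and these can be found algorithmically [TW96, Sch01]. As far as we know, neither polyhedrality nor decidability was known for the condition $\mathrm{MN}\le k$ with $k\ge 2$, and no algorithm was known for hyperbolic knots.

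The closest work is that of Baker and Manjarrez-Gutiérrez. They showed that the handle number is a bounded, locally maximal function on cohomology [BM22], and that it is unaffected by product regions [BM23]. We rely on the latter result. Coward [Cow12] proved that a hyperbolic knot has finitely many circular Heegaard surfaces once both the handle number and the genus of the thin surface are fixed. Lackenby [Lac08] showed how to list the Heegaard surfaces of bounded genus in a simple manifold with boundary, and we use his algorithm as a subroutine. Finite collections of branched surfaces and of guts appear in [FO84] and [AZ22].

The Euler characteristic count in Lemma 5.3 is adapted from the proof by Matoušek, Sedgwick, Tancer and Wagner [MSTW14] that embeddability in $S^3$ is decidable. We explain the connection in Section 2.

**What remains open.** We do not settle the problem for manifolds with essential tori, and thus for general satellite knots. Since torus knots are fibered, Corollary 1.2 covers all other knots. By Baker's theorems [Bak21], it extends to knots built from these by cabling and connected sums.

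**The main technical result.** A *sutured manifold* is a compact oriented 3-manifold $X$ with a decomposition $\partial X=R_-\cup A\cup R_+$, where $A$ is a union of annuli, the *sutures*, each joining $R_-$ to $R_+$. A *Morse function* on $X$ is a Morse function $g\colon X\to[0,1]$ with $g^{-1}(0)=R_-$ and $g^{-1}(1)=R_+$, such that $g$ has no critical points on $\partial X$ and $g|_A$ has none at all. The *handle number* $h(X)$ is the least number of critical points of such a function.

We call $X$ *good* if it is irreducible, $R_\pm$ are incompressible, it contains no incompressible torus, and each of its components meets both $R_-$ and $R_+$.

Fix a triangulation of $M$, and thicken its simplices to handles. A normal surface meets the handles in discs, which we call *pieces*. A *stack* is the region of a handle between two parallel pieces, fibered by intervals.

A *template* is a transversely oriented branched surface $\mathcal B$, properly embedded in $M$, with two properties:

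- its fibered neighborhood $N(\mathcal B)$ meets each handle in disjoint stacks;
- its *exterior* $G(\mathcal B)=\overline{M\setminus N(\mathcal B)}$ is a sutured manifold, in which $R_-$ and $R_+$ are the top and the bottom of the horizontal boundary of $N(\mathcal B)$, respectively.

The sutures of the exterior thus consist of the vertical boundary of $N(\mathcal B)$ and of $G(\mathcal B)\cap\partial M$. The *size* of $\mathcal B$ is its number of stacks. Up to normal isotopy there are finitely many templates of a given size, and they can be listed.

Positive real weights on the sectors of $\mathcal B$ that satisfy the branch equations define a class in $H^1(M;\mathbb R)$. These classes form a computable cone $C(\mathcal B)$.

**Theorem 1.3 (small templates).** *Let $M$ be hyperbolic, with a triangulation that has $t$ tetrahedra and one vertex in each boundary torus. Let $\xi$ be an admissible integral class with $\mathrm{MN}(\xi)\le k$. Then $\xi\in C(\mathcal B)$ for a template $\mathcal B$ such that $G(\mathcal B)$ is good, $h(G(\mathcal B))\le k$, and the size of $\mathcal B$ is bounded by a computable function of $t$ and $k$.*

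We also need to evaluate the exteriors.

**Proposition 1.4.** *The handle number of a good sutured manifold is computable.*

## 2 An outline of the proof

The proof in [MSTW14] faces infinitely many candidate embeddings. It writes a planar surface as a sum of fundamental normal surfaces and lets the Euler characteristic pay for the summands, an estimate due to Jaco and Rubinstein. What cannot be paid for in this way lies in annuli and $I$-bundles, and it is controlled by changing the embedding.

Our proof has a similar division. Let $F$ be a level surface of an optimal map $M\to S^1$. In Section 4 we arrange that $F$ is essential, so that it can be made normal. Apart from boundedly many cells, its complement is an $I$-bundle.

Here $\chi(F)$ is unbounded, so it gives us no budget for $F$ as a whole. The budget comes from $k$ instead. If a component of the $I$-bundle has both ends on the same side of $F$, then a Morse inequality bounds its genus by $k$. For every component of bounded genus away from $\partial M$, the accounting with fundamental surfaces then bounds the number of cells (Section 5).

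The remaining components can be arbitrarily large, but they are products running from one side of $F$ to the other. We change the Morse map so that it has no critical points in them, and then collapse them. This produces a small template (Section 6). Once we have the template, its weights can be chosen freely, and this is the source of polyhedrality.

Proposition 1.4 is proved in Section 7, by placing the sutured manifold inside a manifold to which Lackenby's algorithm applies.

## 3 The algorithm

We begin with two elementary lemmas. The first is standard; compare [BM22]. Let $U_k$ be the set of admissible classes with $\mathrm{MN}\le k$.

**Lemma 3.1.** *Each $U_k$ is open and invariant under positive scaling. One can compute a number $k_0$ such that $U_{k_0}$ contains all admissible classes.*

*Proof.* Invariance under scaling is clear. Given a Morse form $\omega$, choose closed forms that represent a basis of $H^1(M;\mathbb R)$ and vanish near the zeros of $\omega$. Adding a small linear combination of them to $\omega$ gives a Morse form with the same zeros. So $U_k$ is open.

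The triangulation yields a Morse function $g$ on $M$ that is constant on $\partial M$ and has $k_0$ critical points, all in the interior. Represent an admissible class by a closed form $\omega$ that vanishes near these points and is linear on each boundary torus. For large $\lambda$, the form $\omega+\lambda\,dg$ is a Morse form with exactly $k_0$ zeros. ∎

**Lemma 3.2.** *If $\mathcal B$ is a template with good exterior $G$, then $C(\mathcal B)\subseteq U_{h(G)}$.*

*Proof.* Let $g$ be a Morse function on $G$ with $h(G)$ critical points. It has no local extrema in the interior, since these could be cancelled. Take positive weights $w_s$ on the sectors, and a positive $\varepsilon$ smaller than all of them.

Give the fibers of $N(\mathcal B)$ over the sector $s$ the length $w_s-\varepsilon$, and give the fibers of the vertical boundary the length $\varepsilon$. These lengths are compatible. Indeed, where $r$ sectors merge, there are $r-1$ gaps between them, and
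$$(w_1-\varepsilon)+\dots+(w_r-\varepsilon)+(r-1)\varepsilon=(w_1+\dots+w_r)-\varepsilon .$$
The lengths thus define a closed form on $N(\mathcal B)$ that is positive on the fibers and vanishes along the horizontal boundary. Gluing it to $\varepsilon\,dg$ gives a Morse form $\omega$ on $M$ with $h(G)$ zeros.

Consider a loop that meets $N(\mathcal B)$ in fibers. Each crossing of a sector $s$ contributes $\pm(w_s-\varepsilon)$ to the period of $\omega$. The parts of the loop in $G$ contribute in total $\varepsilon$ times the signed number of crossings. Hence $[\omega]$ is the class defined by the weights.

This class is admissible. The form $\omega$ is nonsingular on each boundary torus, and if $M$ is closed, $\omega$ is not exact because it has no local extrema. ∎

The algorithm is as follows.

1. (Preparation) Retriangulate $M$ so that each boundary torus has one vertex [JR03]. Compute $k_0$.
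2. (Listing) For each $k\le k_0$, list all templates within the size bound of Theorem 1.3.
3. (Selection) Keep the templates whose exterior is good and has handle number at most $k$. Goodness is tested by standard normal surface algorithms [Mat07], and the handle number is found by Proposition 1.4. Let $V_k$ be the union of the cones of the templates kept.
4. (Output) Partition each set $V_k\setminus V_{k-1}$ into cones, where $V_{-1}=\emptyset$, and label these cones by $k$.

**Lemma 3.3.** *Assuming Theorem 1.3 and Proposition 1.4, we have $V_k=U_k$ for every $k\le k_0$. Hence the output is correct.*

*Proof.* Lemma 3.2 gives $V_k\subseteq U_k$. By Theorem 1.3 and scaling, $V_k$ contains every rational class in $U_k$.

Suppose that $\xi\in U_k\setminus V_k$. The complement of $V_k$ is a finite union of cones, and rational points are dense in every cone. So there are rational classes outside $V_k$ arbitrarily close to $\xi$. Since $U_k$ is open, one of them lies in $U_k$, a contradiction. ∎

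## 4 Essential level surfaces

For a Morse function $g$ on a sutured manifold, with $c_i$ critical points of index $i$, put
$$c(g)=c_1+c_2-c_0-c_3 .$$
If the critical points are ordered by index and $H$ is the level between indices 1 and 2, then $H$ is a Heegaard surface and
$$c(g)=\tfrac12\bigl(\chi(R_-)+\chi(R_+)\bigr)-\chi(H).\tag{1}$$
If every component meets both $R_-$ and $R_+$, then all critical points of index 0 and 3 can be cancelled without changing $c(g)$. In that case $h$ is the minimum of $c(g)$.

A *product disc* is a properly embedded disc whose boundary crosses the sutures in exactly two spanning arcs. A *product annulus* is a properly embedded annulus with one boundary curve in $R_-$ and the other in $R_+$. We need two known results.

**Theorem 4.1** (Casson and Gordon [CG87, Lemma 1.1]). *Let $H$ be a Heegaard surface of an irreducible sutured manifold $X$ in which $R_-$ is compressible. Then $R_-$ has a compressing disc $D$ that meets $H$ in one curve, and $H$ compressed along this curve is a Heegaard surface of $X$ cut along $D$.*

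**Theorem 4.2** (Baker and Manjarrez-Gutiérrez [BM23]). *Decomposing an irreducible sutured manifold along product discs and incompressible product annuli does not change its handle number.*

Let $\xi$ be integral and admissible. A *level surface* for $\xi$ is a transversely oriented, properly embedded surface $F$ dual to $\xi$ that meets each boundary torus in essential curves, all oriented the same way. Cutting $M$ along $F$ gives a sutured manifold $X_F$, in which $R_-$ and $R_+$ are copies of $F$ and the sutures lie in $\partial M$.

The next proposition is a form of circular thin position; compare [Man09, Bak21].

**Proposition 4.3.** *Let $M$ be hyperbolic and $\mathrm{MN}(\xi)\le k$. Then $\xi$ has a level surface $F$ such that $X_F$ is good and $h(X_F)\le k$, and such that every component of $F$ is incompressible, boundary incompressible, and of negative Euler characteristic.*

*Proof.* A regular level of an optimal map $M\to S^1$ is a level surface $F$ for which $X_F$ has a Morse function $g$ with $c(g)\le k$. Among all level surfaces with this property, choose one that minimizes first $\sum(2-\chi(F_i))^2$, summed over the components $F_i$, and then the number of components.

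Suppose that a component $X_0$ of $X_F$ misses $R_-$. Then it has no sutures, and $\partial X_0$ is a null-homologous union of closed components of $F$. Delete these from $F$. This glues $X_0$ to the bottom of the rest of $X_F$. After rescaling and inserting collars, $g$ gives a Morse function on the result with the same critical points. This contradicts the choice of $F$. By symmetry, every component of $X_F$ meets both $R_-$ and $R_+$, and so $h(X_F)\le k$.

It follows that no component of $F$ lies in a ball, since an innermost such component would bound a component of $X_F$ missing $R_-$ or $R_+$. Thus $F$ has no sphere components, and $X_F$ is irreducible.

Suppose that $F$ is compressible, say that $R_-$ compresses in $X_F$. Take $D$ as in Theorem 4.1. Cutting along $D$ raises both $\chi(R_-)$ and $\chi(H)$ by 2, so by (1) it lowers $c$ by 1. Let $F'$ be $F$ compressed along $D$. Then $X_{F'}$ is obtained from the cut manifold by attaching one 2-handle to $R_+$. So it has a Morse function with $c\le k$, while $\sum(2-\chi(F_i))^2$ has decreased. This is again a contradiction.

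The surface $F$ has no disc components, since $\partial M$ is incompressible. An annulus component would be boundary parallel, and its two boundary curves would then be oppositely oriented. So there are no annulus components either. An incompressible surface in $M$ other than a boundary parallel annulus is boundary incompressible, because $M$ is irreducible and $\partial M$ consists of tori.

Finally, no incompressible torus is disjoint from $F$, or is a component of $F$. Such a torus would cut off a collar of a boundary torus. This collar would contain a component of $F$ with nonempty boundary, which would be a boundary parallel annulus. ∎

## 5 The parallelity bundle

Fix the data of Theorem 1.3 and a surface $F$ as in Proposition 4.3, and write $X=X_F$. From now on, *bounded* means bounded by a computable function of $t$ and $k$.

Disjoint essential surfaces have disjoint normal representatives, each of least weight in its isotopy class [JR88]. We put the components of $F$ in this position.

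The following is a consequence of [JT95, Theorem 6.5] and [Mat07, Theorem 4.1.36 and Proposition 6.3.21].

**Theorem 5.1.** *Let $F_0$ be a connected, two-sided, incompressible and boundary incompressible normal surface with $\chi(F_0)<0$, in an irreducible manifold with incompressible boundary. Suppose that $F_0$ has least weight in its isotopy class. Then no normal summand of $F_0$ is a sphere, a projective plane, a compressible torus, or a boundary parallel torus.*

A hyperbolic manifold contains no essential torus and no embedded Klein bottle. So in our setting, *every closed connected summand of a component of $F$ has $\chi\le-1$.*

**Cells.** The surface $F$ cuts the handles into *cells*. A cell is *parallel* if it lies between two consecutive pieces of the same normal type. Each handle contains at most six cells that are not parallel.

The parallel cells form an $I$-bundle $\mathcal P\subseteq X$, whose horizontal boundary lies in $R_-\cup R_+$. Its vertical boundary consists of a part in $\partial M$ and of the *frontier*, along which it meets the other cells. The frontier consists of boundedly many rectangles.

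A component of $\mathcal P$ is *coherent* if its fibers join $R_-$ to $R_+$. It is then a product. We call a component *large* if it meets $\partial M$, or has empty frontier, or has horizontal boundary of total genus greater than $k$. The other components are *small*.

**Lemma 5.2.** *Every large component $Q$ of $\mathcal P$ is coherent.*

*Proof.* In a one-vertex triangulation of a torus, a normal curve whose components are essential and oriented the same way crosses each edge in only one direction; see [JS03]. So every fiber of $\mathcal P$ in $\partial M$ joins $R_-$ to $R_+$. This settles the case that $Q$ meets $\partial M$.

If $Q$ has empty frontier, then it is a component of $X$, and so it meets both $R_-$ and $R_+$.

It remains to bound the total genus $p$ of the horizontal boundary $S$ of an incoherent $Q$. We may assume that $S\subseteq R_+$. All homology is rational. Since $h(X)\le k$, we have $\dim H_2(X,R_+)\le k$, and hence
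$$\dim\ker\bigl(H_1(R_+)\to H_1(X)\bigr)\le k.\tag{2}$$

Let $\tau$ be the involution of $S$ that exchanges the ends of each fiber, and let $\hat S$ be $S$ with its boundary capped off by discs. Since $\tau$ reverses orientation, both of its eigenspaces in $H_1(\hat S)$ are isotropic. So both have dimension $p$.

The classes $x-\tau x$ with $x\in H_1(S)$ vanish in $H_1(X)$, and their images span the $(-1)$-eigenspace in $H_1(\hat S)$. A class of $H_1(S)$ that vanishes in $H_1(R_+)$ has zero intersection number with all of $H_1(S)$, so it also vanishes in $H_1(\hat S)$. Therefore the classes $x-\tau x$ span a subspace of dimension at least $p$ in $H_1(R_+)$. By (2), $p\le k$. ∎

**The accounting.** We now use the Euler characteristic to pay for the small components.

**Lemma 5.3.** *The total number of cells in the small components is bounded.*

*Proof.* Every small component has nonempty frontier, so there are boundedly many of them. Let $S$ be a component of the horizontal boundary of one of them, viewed as a subsurface of a component $F_0$ of $F$. It suffices to bound the number of pieces in $S$.

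The surface $S$ misses $\partial M$ and has genus at most $k$. Its boundary lies in the frontier. So $-\chi(S)$ is bounded, and only boundedly many pieces of $S$ touch $\partial S$.

Let $v$ be the vector counting the normal triangles and quadrilaterals of $S$ by type. It is supported on types with no side in $\partial M$, and we use only these coordinates. It satisfies the matching equations except along $\partial S$. Thus $Lv=e$, where $L$ is the matrix of the matching equations and $e$ is a bounded vector.

Assign to a normal disc with $m$ sides the number
$$1-\frac m2+\sum\frac1{d},$$
where the sum runs over its corners and $d$ is the degree of the edge at that corner. Extend this to a linear function $\bar\chi$. On vectors of closed normal surfaces, $\bar\chi$ is the Euler characteristic. The difference $\chi(S)-\bar\chi(v)$ comes only from pieces touching $\partial S$, so it is bounded. Hence $-\bar\chi(v)$ is bounded above.

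We can write
$$v=v_0+\sum_i n_iu_i ,$$
where $v_0$ is a minimal nonnegative integer solution of $Lv_0=e$, the $u_i$ are fundamental solutions of $Lu=0$, and the $n_i$ are positive integers. For each $e$, the minimal and the fundamental solutions form computable finite sets. So $v_0$ and the $u_i$ are bounded.

Each $u_i$ is coordinatewise at most $v$, and hence at most the normal vector of $F_0$. It is therefore the vector of a closed connected normal surface $T_i$ that is a summand of $F_0$. By Theorem 5.1, $\chi(T_i)\le-1$. Consequently
$$\sum_i n_i\le-\sum_i n_i\,\chi(T_i)=\bar\chi(v_0)-\bar\chi(v),$$
and the right-hand side is bounded.

So $v$ is bounded. Every other piece of $S$ touches $\partial S$ or is adjacent to one of the discs counted by $v$, and the lemma follows. ∎

## 6 Proof of the small-template theorem

Let $P$ be the union of the large components of $\mathcal P$, and let $G=\overline{X\setminus P}$. We regard $X$ as the complement of a thin product neighborhood $N(F)$ of $F$.

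By Lemma 5.2, the oriented fibers of $N(F)$ and the fibers of $P$ join up to an oriented fibration of $N(F)\cup P$ by intervals. Collapsing these intervals gives a transversely oriented branched surface $\mathcal B$ with exterior $G$. It carries $F$ with positive weights, so $\xi\in C(\mathcal B)$.

The frontier of $P$ consists of product discs and product annuli, and $G$ is what remains after decomposing $X$ along them and discarding $P$. So $G$ is sutured and $\mathcal B$ is a template.

**The size.** In each handle, consecutive stacks of $N(F)\cup P$ are separated by a cell that is not parallel or that lies in a small component. By Lemma 5.3 there are boundedly many such cells. So the size of $\mathcal B$ is bounded.

**The handle number.** Observe that no component of the horizontal boundary of $P$ lies in a disc in the interior of $R_\pm$. Indeed, each one has positive genus, or meets $\partial R_\pm$, or is an entire component of $R_\pm$.

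Suppose that an annulus in the frontier of $P$ is compressible. Its boundary curves then bound discs in $R_-$ and $R_+$, and by the observation these discs lie in $G$. Since $X$ is irreducible, the annulus cuts off a ball with one suture. This ball is a component of $G$, and it is a product.

Let $P^+$ be the union of $P$ and all such balls. It is a product whose frontier consists of product discs and incompressible product annuli. Products have handle number zero, so Theorem 4.2 gives
$$h(G)=h\bigl(\overline{X\setminus P^+}\bigr)=h(X)\le k .$$

**Goodness.** A sphere in $G$ bounds a ball in $X$, and this ball misses $P$ because every component of $P$ meets $\partial X$. So $G$ is irreducible.

A curve in $R_\pm(G)$ that bounds a disc in $G$ bounds a disc in $R_\pm(X)$. By the observation above, that disc lies in $R_\pm(G)$. So $R_\pm(G)$ are incompressible.

Since the frontier of $P^+$ is incompressible, an incompressible torus in $G$ would be incompressible in $X$. So there is none.

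Finally, each component of $G$ is a component of $X$ or meets the frontier of $P$. In both cases it meets $R_-$ and $R_+$.

Thus $G$ is good, and Theorem 1.3 is proved. ∎

## 7 Computing handle numbers

In this section we prove Proposition 1.4. A compact orientable 3-manifold is *simple* if it is irreducible, has incompressible boundary, and contains no essential tori or annuli.

A *generalized Heegaard splitting* divides a manifold into a sequence of possibly disconnected compression bodies, which meet alternately along *thick* and *thin* surfaces. It is *strongly irreducible* if the thin surfaces are incompressible and have no sphere components, and no thick surface has disjoint compressing discs on opposite sides.

Such a splitting comes from a Morse function. Its value of $c$ is the sum of the quantities (1) over the thick surfaces, with the adjacent thin or boundary surfaces in the roles of $R_\pm$. We use the following results.

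**Theorem 7.1** (Scharlemann and Thompson [ST94]). *An irreducible Heegaard splitting of an irreducible 3-manifold with incompressible boundary can be rearranged into a strongly irreducible generalized splitting with the same partition of the boundary and the same value of $c$. The total genus of its surfaces is bounded by a computable function of the genus of the original splitting.*

**Theorem 7.2** (Lackenby [Lac08]). *Given a simple 3-manifold with nonempty boundary and an integer $n$, one can compute a finite list of generalized Heegaard splittings that contains, up to isotopy, every strongly irreducible one whose surfaces have total genus at most $n$.*

This is the list of normal and almost normal splittings that Lackenby's algorithm constructs before amalgamating them.

*Proof of Proposition 1.4.* The handle number is additive over components. So it suffices to decide, for a connected good $G$ and a given $k$, whether $h(G)\le k$. Products can be recognized [Mat07] and have handle number zero, so we assume that $G$ is not a product. Its sutures are then incompressible, since otherwise $G$ would be a ball with one suture.

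*Closing the sutures.* Let $\Sigma$ be the surface of genus two with one boundary curve. Attach a copy of $\Sigma\times I$ to each suture along $\partial\Sigma\times I$. The result $\hat G$ has closed surfaces $\hat R_\pm$, all of whose components have genus at least two. By Theorem 4.2, $h(\hat G)=h(G)$.

Since we glued along incompressible annuli, $\hat G$ is irreducible and $\hat R_\pm$ are incompressible. An incompressible torus in $\hat G$ can be made to meet each $\Sigma\times I$ in annuli parallel into $\partial\Sigma\times I$, and so it can be pushed into $G$. Hence $\hat G$ is good.

*Making the manifold simple.* For each component $R$ of $\hat R_\pm$, choose a knot in $R\times I$ with simple exterior $Y_R$. Such a knot exists by Myers's theorem [Mye82], and we find one by search, since simplicity is decidable [Mat07]. Attach $Y_R$ to $\hat G$ along $R\times\{0\}$, and call the resulting manifold $N$.

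Then $N$ is irreducible, and its boundary is nonempty and incompressible. No $Y_R$ contains an essential annulus. So an essential torus or annulus in $N$ could be isotoped off $\hat R_\pm$, into $\hat G$ or some $Y_R$, and this is impossible. Thus $N$ is simple.

*Searching.* Suppose that $h(\hat G)\le k$. A Heegaard splitting of least genus separating $\hat R_-$ from $\hat R_+$ is irreducible. By Theorem 7.1, $\hat G$ has a strongly irreducible generalized splitting from $\hat R_-$ to $\hat R_+$ with $c\le k$.

In the same way, each $Y_R$ has a strongly irreducible generalized splitting that separates $R$ from the rest of $\partial Y_R$. Its total genus is bounded in terms of a triangulation of $Y_R$.

Stack these splittings in order: first those of the $Y_R$ with $R\subseteq\hat R_-$, then that of $\hat G$, then the remaining ones. We obtain a strongly irreducible generalized splitting of $N$, of total genus at most a computable number $n$, with the following property:

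> (∗) two of its thin surfaces are isotopic to $\hat R_-$ and $\hat R_+$, and the part of the splitting between them has $c\le k$.

Conversely, any generalized splitting of $N$ with property (∗) gives a Morse function on $\hat G$ with $c\le k$, and hence $h(\hat G)\le k$.

So $h(G)\le k$ if and only if some splitting in the list of Theorem 7.2 has property (∗). This property can be tested, because isotopy of closed incompressible surfaces is decidable. By Waldhausen [Wal68, Proposition 5.4], two isotopic incompressible surfaces in general position cobound a product region. One removes such regions until the surfaces are disjoint, and then checks whether they are parallel; see also [Tol95]. ∎

Together with Lemma 3.3, this completes the proof of Theorem 1.1. Corollary 1.2 follows by finding the cone that contains the class equal to $1$ on every meridian.
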